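\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\rank}{rank}

\title[Dense sets of angles with no pair and with three pairs]
{Rational triangles with equal perimeter and area:\\
dense sets of angles with no pair\\ and with three pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an angle $\theta$ with rational cosine $\rho$, let $N(\rho)$ count,
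up to homothety, the pairs of non-congruent rational triangles of equal
perimeter and area in which one triangle is isosceles and the other has
an angle $\theta$. It is known that $N(\pm\frac12)=0$ and that
$N(\rho)\geq2$ on a dense subset of $(-1,1)$. We prove that
$N(\rho)\geq3$ on a dense subset of $(-1,1)$, and that $N(\rho)=0$ on
another. In fact, every subinterval contains $\gg X^2/(\log X)^5$ values
of $\rho$ of height at most $X$ with no pair. For these values we show
that the Jacobian of the associated genus-$2$ curve has rank $1$ and
that the curve has exactly six rational points. The results are
unconditional and use no machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Perimeter and area do not determine a triangle, but they come close to
doing so once the sides are required to be rational and the shape is
restricted. Hirakawa and Matsumura \cite{HM} showed that, up to scaling,
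a rational right triangle and a rational isosceles triangle can share
these two invariants in only one way, with sides $(135,352,377)$ and
$(132,366,366)$. Their proof applies the Chabauty--Coleman method to a
curve of genus $2$. Here and below, a triangle is called rational when
its sides are rational, with no condition on the area.

Allen, Beaudry-Ogden, Bouchard, Fr\'ely, Lal\'in, Oyono-Montoki and
Ringeling \cite{ABB} recently replaced the right angle by any angle
$\theta$ with $\rho=\cos(\theta)\in\Q$. In their terminology, a
\emph{genuine pair} consists of a rational triangle with an angle
$\theta$ and a rational isosceles triangle, not congruent to it, with the
same perimeter and area. Let $N(\rho)$ be the number of genuine pairs up
to homothety. They proved that $N(\rho)$ is finite unless
$\rho=\frac{47}{49}$, that $N(\pm\frac12)=0$, and that $N(\rho)=1$ for
thirty-five explicit values of $\rho$. They also showed that
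$N(\rho)\geq2$ on a dense subset of $(-1,1)$ \cite[Theorem~7.5]{ABB},
that $N(\rho)\geq4$ on a dense subset of an interval close to
$[0.505,0.568]$ \cite[Corollary~9.2]{ABB}, and that $N(\rho)\geq6$ in two
examples. These results give the exact value of $N(\rho)$ for only
finitely many angles, and they suggest the following problem.

\begin{que}
Are there infinitely many angles with no genuine pair? How small, and
how large, can $N(\rho)$ be as $\rho$ ranges over an arbitrarily short
interval?
\end{que}

We answer the first question, and the first half of the second. For
every nonempty open interval $I\subset(-1,1)$ and all large $X$,
\[
\#\{\rho\in I\cap\Q:\ \operatorname{ht}(\rho)\leq X,\ N(\rho)=0\}
\gg_I\frac{X^2}{(\log X)^5}
\]
(Theorem~\ref{thm:none}), where $\operatorname{ht}(a/b)=\max(|a|,|b|)$
for coprime integers $a,b$. Thus the angles with no genuine pair are
dense. The exponent $2$ is optimal, since there are only $O(X^2)$
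rational numbers of height at most $X$.

In the opposite direction, we raise from two to three the multiplicity
known to occur throughout the whole range of angles: the set
\[
\{\rho\in\Q\cap(-1,1):\ N(\rho)\geq3\}
\]
is dense in $(-1,1)$ (Theorem~\ref{thm:three}). We do not know whether
three can be replaced by four. The problem of finding infinitely many
angles with five pairs, noted in \cite[Section~9.3]{ABB}, also remains
open.

Both theorems concern the genus-$2$ curves of \cite{ABB}. The three pairs
come from the observation that the quartic factor of the defining sextic
is, up to a square, the quadratic factor composed with the map
$v\mapsto v^2/(2-v)$. Iterating this map leads to a triple equation in
the sense of Fermat, and so to an elliptic curve.

For non-existence, we first show that the Jacobian has rank exactly $1$
for many parameters in any prescribed real and $p$-adic open sets
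(Theorem~\ref{thm:rank}). We combine descent with the theorem of Green,
Tao and Ziegler on prime values of linear forms. This strategy is due to
Koymans and Pagano \cite{KP} and to Zywina \cite{Zy1,Zy2} for elliptic
curves, and Koymans and Morgan \cite{KM} used it to construct
hyperelliptic Jacobians of rank $1$. The closest model for our argument
is \cite{Zy2}, which treats elliptic surfaces with a $2$-torsion section.
The use of auxiliary primes to shrink a Selmer group goes back to
Swinnerton-Dyer; see \cite{CSS}. In our family most of the $2$-torsion is
irrational, so we factor multiplication by $2$ into four isogenies of
degree $2$ and control them simultaneously. We then apply Chabauty's
method uniformly on $p$-adic neighbourhoods of the parameter, in the
spirit of Poonen and Stoll \cite{PS}. The descent divides the rational
points into four classes, two of which are treated at the prime $5$ and
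two at the prime $7$.

Section~\ref{sec:general} sets up a convenient model of the curves and
relates their points to genuine pairs. Section~\ref{sec:three} contains
the construction of three pairs. The descent occupies
Section~\ref{sec:ranks}, and in Section~\ref{sec:none} we determine the
rational points of the resulting curves.

\section{The general configuration}\label{sec:general}

Throughout, we use the parameter
\[
U=\cot^2(\theta/2)=\frac{1+\rho}{1-\rho}.
\]
The map $\rho\mapsto U$ is a homeomorphism from $(-1,1)$ onto
$(0,\infty)$. It preserves rationality and changes heights by a factor of
at most $2$. All triangles are scaled to have perimeter $2$.

\subsection{A model for the curve}
Write the sides of a triangle as $1-x_1$, $1-x_2$, $1-x_3$, where the
$x_j$ are positive with sum $1$. Its area is $\sqrt{x_1x_2x_3}$. By the
half-angle formula, the angle opposite the first side equals $\theta$
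exactly when $x_2x_3=x_1/U$. In that case the area is $x_1/\sqrt U$, and
\begin{equation}\label{eq:x23}
x_2+x_3=1-x_1,\qquad x_2x_3=x_1/U.
\end{equation}
In particular, a triangle of perimeter $2$ with an angle $\theta$ is
determined up to congruence by its area.

An isosceles triangle has the form
\[
I(z)=\left(1-z^2,\ \frac{1+z^2}2,\ \frac{1+z^2}2\right),
\]
where $z\in(0,1)$ is the tangent of half its base angle. It has area
$z(1-z^2)/2$, and it is rational when $z^2\in\Q$. Put $v=z\sqrt U$. The
two areas agree if and only if
\begin{equation}\label{eq:x1}
x_1=\frac{v(1-z^2)}2=\frac{v(U-v^2)}{2U}.
\end{equation}
If both triangles are rational, this forces $v\in\Q$. With
$y=2U(x_2-x_3)$, equations \eqref{eq:x23} and \eqref{eq:x1} give
\[
C_U\colon\quad y^2=F(v)=(v^3-Uv+2U+4)^2-16(U+1)=G_1(v)H_1(v),
\]
where
\[
G_1(v)=v^2+2v-U,\qquad H_1(v)=(v^2-v+2)^2-(U+1)(v-2)^2.
\]
This is the curve $C_\rho$ of \cite{ABB}, whose coordinate is
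$u=(\rho-1)v$. We have
\begin{equation}\label{eq:disc}
\operatorname{Res}(G_1,H_1)=64\,U(U-3),\qquad
\operatorname{disc}F=2^{22}U^3(U+1)^3(U-3)^2(U-48).
\end{equation}
Hence $C_U$ has genus $2$ for $U\notin\{-1,0,3,48\}$. Its smooth
projective model contains the six \emph{trivial points}
\[
\infty_\pm,\qquad (0,\pm2U),\qquad (1,\pm(U-3)).
\]

\subsection{Rational points and genuine pairs}

\begin{lem}\label{lem:pairs}
Let $\rho\in\Q\cap(-1,1)$.
\begin{enumerate}
\item[(a)] If every affine rational point of $C_U$ has $v\in\{0,1\}$,
then $N(\rho)=0$.
\item[(b)] Each $v\in\Q$ such that $0<v<1$, $v^2+2v<U$ and $F(v)$ is a
rational square gives a genuine pair. Different values of $v$ give
different pairs.
\end{enumerate}
\end{lem}

\begin{proof}
A genuine pair gives a rational point with $v>0$. If $v=1$, then
$z=\tan(\theta/2)$, so $I(z)$ itself has an angle $\theta$. The two
triangles, having equal areas, are then congruent. This proves (a).

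In (b), we have $z=v/\sqrt U\in(0,1)$, and \eqref{eq:x1} defines a
rational number $x_1\in(0,\frac12)$. Since $F(v)$ is a square,
\eqref{eq:x23} has a rational solution $x_2,x_3$. Both numbers are
positive, because their sum and product are. We obtain a rational
triangle with an angle $\theta$ and with the perimeter and area of
$I(z)$. If it were congruent to $I(z)$, then $\theta$ would be a base
angle or the apex angle of $I(z)$. The first case means $v=1$. The second
means $(1-z^2)/(2z)=1/\sqrt U$, that is, $U=v^2+2v$. Both are excluded.
Finally, the base angle of $I(z)$ determines $v$.
\end{proof}

\section{Three genuine pairs}\label{sec:three}

In this section we fix three values of $v$ and let $U$ vary. Put
\[
c(v)=v^2+2v,\qquad f(v)=\frac{v^2}{2-v}.
\]
Since $f(v)+1=(v^2-v+2)/(2-v)$, we have $H_1(v)=(v-2)^2G_1(f(v))$, and
therefore
\begin{equation}\label{eq:chain}
F(v)=(v-2)^2\bigl(U-c(v)\bigr)\bigl(U-c(f(v))\bigr).
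\end{equation}
Thus $F(v)$ and $F(f(v))$, as polynomials in $U$, have a common factor.

\subsection{An auxiliary elliptic curve}
Let $v_1\in\Q\cap(0,1)$, and set $v_{j+1}=f(v_j)$ and $c_j=c(v_j)$. Then
$v_1>v_2>v_3>v_4>0$, so the numbers $d_j=1-c_j/c_1$ satisfy
$0<d_2<d_3<d_4<1$. The substitution $U=c_1(1+1/s)$ gives
\begin{equation}\label{eq:triple}
\frac{U-c_j}{U-c_1}=1+d_js\qquad(j=2,3,4).
\end{equation}
To make these three quantities squares, we use the elliptic curve
\[
E\colon\quad \eta^2=g(s)=(1+d_2s)(1+d_3s)(1+d_4s)
\]
and its rational point $P=(0,1)$.

\begin{lem}\label{lem:order}
If $v_1\leq\frac1{25}$, then $P$ has infinite order.
\end{lem}

\begin{proof}
The identity component $E(\R)^0$ is given by $s\geq-1/d_4$, so it
contains $P$. Integration of $ds/\eta$ identifies it with $\R/\Z$ and
sends $P$ to $\pm\kappa$, where
\[
\kappa=\int_0^\infty\frac{ds}{\sqrt{g(s)}}\ \bigg/\
2\int_{-1/d_4}^\infty\frac{ds}{\sqrt{g(s)}}.
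\]
We have $g(s)\geq(1+d_2s)^3$ for $s\geq0$, and $0<g(s)\leq(1+d_2s)^3$ for
$-1\leq s\leq0$. Hence the first integral is at most $2/d_2$, while the
second is at least
\[
\int_{-1}^0(1+d_2s)^{-3/2}\,ds=\frac2{d_2}\left(\sqrt{c_1/c_2}-1\right).
\]
Now $c_1/c_2>v_1/v_2=(2-v_1)/v_1\geq49$, so $0<\kappa<\frac1{12}$. By
Mazur's theorem \cite{Mazur}, a rational torsion point has order at most
$12$. Therefore $P$ is not torsion.
\end{proof}

\subsection{Density}

\begin{thm}\label{thm:three}
The rational values of $\rho$ with $N(\rho)\geq3$ form a dense subset of
$(-1,1)$.
\end{thm}

\begin{proof}
Fix a rational number $v_1\in(0,\frac1{25}]$. The coordinates
$d_2d_3d_4s$ and $d_2d_3d_4\eta$ put $E$ in monic Weierstrass form. The
usual $2$-descent homomorphisms then show that, away from $E[2]$, the
square class of each factor $1+d_js$ is constant on cosets of $2E(\Q)$.
At $P$ all three factors equal $1$. Hence they are rational squares at
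every odd multiple of $P$.

By Lemma~\ref{lem:order}, the odd multiples of $P$ are dense in the
circle $E(\R)^0$. Those with $s>0$ therefore give a set of rational
values $U=c_1(1+1/s)$ that is dense in $(c_1,\infty)$. For each such $U$,
equation \eqref{eq:triple} shows that $U-c_1,\dots,U-c_4$ lie in a single
square class. By \eqref{eq:chain}, the three numbers
\[
F(v_j)=(v_j-2)^2(U-c_j)(U-c_{j+1})\qquad(j=1,2,3)
\]
are squares. Since $0<v_j<1$ and $c_j\leq c_1<U$,
Lemma~\ref{lem:pairs}(b) provides three distinct genuine pairs. Letting
$v_1$ tend to $0$ makes $c_1$ tend to $0$, so the values of $U$ obtained
in this way are dense in $(0,\infty)$.
\end{proof}

\section{Jacobian ranks}\label{sec:ranks}

We now produce many values of $U$ for which the Jacobian of $C_U$ has
rank $1$. In this section $U$ always lies outside the finite set
$\{-1,0,3,4,8,48\}$.

\subsection{Four isogenies of degree $2$}
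Let $U\in\Q$, and suppose that $w=\sqrt{U+1}$ is irrational. The sextic
$F$ is the product of $G_1$ and the two conjugate quadratics
$v^2-v+2\mp w(v-2)$. The determinant of their coefficients is
$2w(U-4)\neq0$, so this factorization defines a Richelot isogeny over
$\Q$. The three pairwise Wronskians are, up to sign, $2w(v^2-4v)$ and
\[
3v^2-2(U+2)v+U-4\pm w(v^2-4v+U-4).
\]
By \cite[Section~4]{BD}, which includes the twist by $U+1$ required for
conjugate factors, the target is the Jacobian of $y^2=G_2(v)H_2(v)$,
where
\begin{align*}
G_2(v)&=v^2-4v,\\
H_2(v)&=(4-U)\Bigl(\bigl(3v^2-2(U+2)v+U-4\bigr)^2
        -(U+1)\bigl(v^2-4v+U-4\bigr)^2\Bigr).
\end{align*}
We note that
\begin{equation}\label{eq:H2}
H_2(0)=U(U-4)^3,\qquad H_2(4)=(U-48)(U-4)^3.
\end{equation}

For $i=1,2$, let $J_i$ be the Jacobian of $y^2=G_iH_i$, so that $J_1$ is
the Jacobian of $C_U$. Let $T_i\in J_i(\Q)[2]$ be the difference of the
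two Weierstrass points with $G_i=0$. The Richelot isogenies
$\phi_1\colon J_1\to J_2$ and $\phi_2\colon J_2\to J_1$ are dual to each
other, and $\phi_2\phi_1=[2]$. The nonzero points of $\ker\phi_i$ are
$T_i$ and the two conjugate points given by the factors of $H_i$ over
$\Q(w)$; see \cite[Chapter~9]{CF}.

Let $\psi_i\colon J_i\to A_i=J_i/\langle T_i\rangle$ be the quotient map.
Then $\phi_1$ is $\psi_1$ followed by an isogeny $A_1\to J_2$ of degree
$2$. The kernel of the dual of this last isogeny is a rational subgroup
of order $2$ of $\ker\phi_2$, so it is $\langle T_2\rangle$. Thus
$A_2\cong A_1^\vee$, and multiplication by $2$ factors as
\begin{equation}\label{eq:four}
J_1\xrightarrow{\ \psi_1\ }A_1\xrightarrow{\ \psi_2^\vee\ }J_2
\xrightarrow{\ \psi_2\ }A_2\xrightarrow{\ \psi_1^\vee\ }J_1.
\end{equation}
Each kernel is $\Z/2\Z$. For a field $K\supset\Q$, the Kummer maps
therefore embed the four cokernels on $K$-points in
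$K^\times/K^{\times2}$. We denote the images by
\[
\cA_i(K)\cong J_i(K)/\psi_i^\vee A_i^\vee(K),\qquad
\cB_i(K)\cong A_i(K)/\psi_iJ_i(K).
\]
A subgroup of $\Q_\ell^\times/\Q_\ell^{\times2}$, for an odd prime
$\ell$, is called \emph{unramified} if its elements have even valuation.
We use four standard facts.

\begin{enumerate}
\item[(D1)] The ratio $\#\operatorname{coker}/\#\ker$ is multiplicative
under composition, so \eqref{eq:four} gives
\[
2^{\,4+\rank J_1(\Q)}
=\#\cA_1(\Q)\cdot\#\cA_2(\Q)\cdot\#\cB_1(\Q)\cdot\#\cB_2(\Q).
\]
\item[(D2)] The Kummer map on $J_i(K)$ is evaluation of the function
$G_i$, whose divisor is twice a representative of $T_i$; see
\cite{Schaefer}. In genus $2$ every point of $J_i(K)$ is represented by a
$K$-rational divisor. Hence $\cA_i(K)$ consists of the classes of the
products
\[
\prod_j N_{K_j/K}\bigl(G_i(v_j)\bigr)^{n_j},\qquad
\sum_j n_j[K_j:K]=0,
\]
where $K_j/K$ is finite, $v_j\in K_j$, and $G_i(v_j)H_i(v_j)$ is a
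nonzero square in $K_j$.
\item[(D3)] For every place $p$ of $\Q$, the groups $\cA_i(\Q_p)$ and
$\cB_i(\Q_p)$ are orthogonal for the Hilbert symbol $(\ ,\ )_p$. This is
a consequence of Tate's local duality \cite[Chapter~I, \S3]{Milne}.
\item[(D4)] At an odd prime of good reduction for $J_1$, all four local
groups are unramified.
\end{enumerate}

In (D2), the function $G_i$ may be multiplied by the square of a rational
function. Thus $G_1$ takes the trivial class at $\infty_\pm$, and the
divisors $(0,2U)-\infty_+$ and $(1,U-3)-\infty_+$ give the classes $-U$
and $3-U$. Likewise, the image of $T_2$ is $H_2(0)H_2(4)$, which we read
off from \eqref{eq:H2}. Finally, the two conjugate points of
$\ker\phi_i$ form the fibre of $\psi_i$ over a rational point of $A_i$,
whose Kummer class is therefore $U+1$. In summary,
\begin{equation}\label{eq:known}
\langle-U,\,3-U\rangle\subset\cA_1(\Q),\qquad
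\langle U(U-48)\rangle\subset\cA_2(\Q),\qquad
\langle U+1\rangle\subset\cB_i(\Q)\quad(i=1,2).
\end{equation}
Our aim is to make all four inclusions equalities.

\subsection{Local conditions}
Write $U=a/b$ with $a,b$ coprime, and put
\[
L_k=a-kb\quad(k=-1,0,3,48),\qquad L_\infty=b,\qquad
L=L_{-1}L_0L_3L_{48}L_\infty.
\]
A prime larger than $7$ divides at most one of the five factors. We also
set $k_1=3$ and $k_2=48$.

\begin{lem}\label{lem:local}
There is an absolute constant $\ell_0\geq7$ such that the following hold
for $i=1,2$ and every prime $\ell>\ell_0$ with $\ell^2\nmid L$.
\begin{enumerate}
\item[(a)] The group $\cA_1(\Q_\ell)$ is unramified if
$\ell\nmid L_0L_3L_\infty$, and $\cA_2(\Q_\ell)$ is unramified if
$\ell\nmid L_0L_{48}$.
\item[(b)] If $\ell\mid L_{-1}$, then $\cA_i(\Q_\ell)$ is trivial.
\item[(c)] The group $\cB_i(\Q_\ell)$ is unramified if
$\ell\nmid L_{-1}L_\infty$.
\item[(d)] If $\ell\mid L_0L_{k_i}$, then $\cB_i(\Q_\ell)$ is trivial.
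\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:disc} and (D4), we may assume that $\ell\mid L$.

(a) Let $v$ lie in a finite extension of $\Q_\ell$ in which
$G_i(v)H_i(v)$ is a nonzero square. By (D2), it suffices to show that
$G_i(v)$ has even valuation in that field. In all the cases considered,
$G_i$ is a monic quadratic with integral coefficients. So the claim is
clear unless $v$ is integral and reduces to a root of $G_i$. For such $v$
we show that $H_i(v)$ has even valuation.

If $i=1$, then $\ell\mid L_{-1}L_{48}$, the resultant in \eqref{eq:disc}
is a unit, and hence so is $H_1(v)$. If $i=2$ and $\ell\mid L_{-1}L_3$,
then $H_2(v)$ is a unit by \eqref{eq:H2}. It remains to treat $i=2$ and
$\ell\mid L_\infty$. As a polynomial in $U$ over $\Z[v]$, the polynomial
$H_2$ is monic of degree $4$. Hence $H_2(v)/U^4$ is a unit.

(b) The group $\cA_i(\Q_\ell)$ is unramified by (a). By (D3) and
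\eqref{eq:known}, it is orthogonal to $U+1$, which has valuation $1$.
Therefore it is trivial.

(c) Here $U$ is congruent to $0$, $3$ or $48$ modulo $\ell$. At these
values the polynomials factor as follows, with $H_2$ given up to a
nonzero constant.
\[
\begin{array}{cccc}
\toprule
U&G_1&H_1&H_2\\
\midrule
0&v(v+2)&v^2(v^2-2v+4)&v^2(v^2-2v-2)\\
3&(v-1)(v+3)&(v-1)(v+2)(v^2-3v+6)&(v-1)^2(5v^2-18v-3)\\
48&(v-6)(v+8)&(v-4)^2(v^2+6v-12)&(v-4)(5v-44)(v^2+18v+66)\\
\bottomrule
\end{array}
\]
In each case $G_i$ has two distinct rational roots, while $H_i$ has a
simple irrational root. So, for $\ell$ large, none of $G_i$, $H_i$,
$G_iH_i$ is a constant times a square in $\F_\ell[v]$. By Weil's bound for
character sums, for each sign $\varepsilon$ there are
$\ell/4+O(\sqrt\ell)$ elements $v\in\F_\ell$ with
\[
\leg{G_i(v)}{\ell}=\leg{H_i(v)}{\ell}=\varepsilon.
\]
If $\ell_0$ is large enough, both signs occur. Lifting gives two
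$\Q_\ell$-points on $y^2=G_iH_i$, and their difference shows that
$\cA_i(\Q_\ell)$ contains a nonsquare unit. By (D3), $\cB_i(\Q_\ell)$ is
unramified.

(d) In this case \eqref{eq:known} provides an element of
$\cA_i(\Q_\ell)$ of valuation $1$. The result follows from (c) and (D3).
\end{proof}

At the remaining places we only need the local groups to stay fixed. We
use the description in (D2) to define $\cA_i(\Q_p)$ for all parameters
$U\in\Q_p$ outside the excluded finite set.

\begin{lem}\label{lem:constant}
Let $p$ be a place of $\Q$. Every nonempty open subset of $\Q_p$ contains
a nonempty open subset on which $\cA_1(\Q_p)$ and $\cA_2(\Q_p)$ do not
depend on $U$.
\end{lem}

\begin{proof}
Choose $U_0$ in the given set so that $\#\cA_1(\Q_p)+\#\cA_2(\Q_p)$ is
maximal. Write each element of these two finite groups as a product as in
(D2). If we keep the $v_j$ fixed and move $U$ slightly, the square classes
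of $G_i(v_j)$ and $H_i(v_j)$ in $K_j$ do not change. Hence the groups at
$U$ contain those at $U_0$, and by maximality they are equal.
\end{proof}

\subsection{Rank-one specializations}
We need the following case of the main theorem of Green and Tao
\cite{GT}, which is unconditional by \cite{GT2,GTZ}.

\begin{thm}[Green--Tao--Ziegler]\label{thm:GTZ}
Consider $n$ affine-linear forms in two variables with integer
coefficients, whose linear parts are pairwise linearly independent.
Suppose that no prime divides their product at every point of $\Z^2$. Let
$\mathcal K\subset\R^2$ be a compact convex set with nonempty interior on
which all the linear parts are positive. Then, for large $X$, there are
$\gg X^2/(\log X)^n$ points of $X\mathcal K\cap\Z^2$ at which all $n$
forms are prime.
\end{thm}

\begin{thm}\label{thm:rank}
Let $\Sigma$ be a finite set of places of $\Q$, and let
$\Omega_p\subset\Q_p$ be a nonempty open set for each $p\in\Sigma$. For
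large $X$, there are $\gg X^2/(\log X)^5$ rational numbers $U$ of height
at most $X$ which lie in every $\Omega_p$ and satisfy
\[
U+1\notin\Q^{\times2},\qquad
\cA_1(\Q)=\langle-U,\,3-U\rangle,\qquad
\rank J_1(\Q)=1.
\]
\end{thm}

\begin{proof}
Enlarge $\Sigma$ so that it contains $\infty$ and all primes up to
$\ell_0$. By Lemma~\ref{lem:constant}, we may shrink the sets $\Omega_p$
so that they avoid $\{-1,0,3,4,8,48\}$ and so that $\cA_i(\Q_p)$ is a
fixed group $\Lambda_{i,p}$ for $U\in\Omega_p$. We take $\Omega_\infty$
to be a bounded interval and consider only pairs $(a,b)$ with $b>0$ and
$a/b\in\Omega_\infty$. This fixes the sign of each $L_k$.

For a finite set $R$ of places, let $\Q(R)$ be the subgroup of
$\Q^\times/\Q^{\times2}$ generated by $-1$ and the primes in $R$. By
quadratic reciprocity and Dirichlet's theorem, every character of $\Q(R)$
equals $\leg{\cdot}{\ell}$ for infinitely many primes $\ell$.

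\smallskip
\emph{Step 1: congruence conditions.}
For each prime $p\in\Sigma$, choose a primitive vector
$(a_p,b_p)\in\Z_p^2$ with $a_p/b_p\in\Omega_p$. We require $(a,b)$ to be
so close to it that $a/b\in\Omega_p$ and
$L_k(a,b)/L_k(a_p,b_p)\in1+8p\Z_p$ for all five $k$.

Next choose a finite set $R_0$ of primes outside $\Sigma$ such that every
character of $\Q(\Sigma)$, including the trivial one, is
$\leg{\cdot}{\ell}$ for some $\ell\in R_0$. For each $\ell\in R_0$, fix a
class of $(a,b)$ modulo $\ell^2$ with
\begin{equation}\label{eq:R0}
\operatorname{ord}_\ell(L_{-1})=1,\qquad\leg a\ell=-1.
\end{equation}

Write $a=m_0p_0$, where $m_0$ is, up to sign, a product of primes in
$\Sigma$, and $p_0$ is a positive integer divisible by no such prime. The
conditions imposed so far fix $m_0$. They also fix $p_0$ modulo $8$ and
modulo each odd prime of $\Sigma\cup R_0$. Hence the Jacobi symbol
$\chi(d)=\leg d{p_0}$ is a character of $\Q(\Sigma\cup R_0)$ that does
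not depend on $(a,b)$. For $i=1,2$, put
\[
V_i=\bigl\{d\in\Q(\Sigma\cup R_0):\ \chi(d)=1,\ \
(\lambda,d)_p=1\text{ for all }p\in\Sigma,\ \lambda\in\Lambda_{i,p}\bigr\}.
\]
Choose a set $R_i$ of primes such that the characters $\leg{\cdot}{\ell}$,
for $\ell\in R_i$, form a basis of the dual of $V_i$. Choose also a prime
$r_i$ such that $\leg{\cdot}{r_i}$ is trivial on $\Q(\Sigma\cup R_0)$. We
take all these primes distinct and outside $\Sigma\cup R_0$. For each
$\ell\in R_i\cup\{r_i\}$, fix a class of $(a,b)$ modulo $\ell^2$ with
\begin{equation}\label{eq:Ri}
\operatorname{ord}_\ell(L_{k_i})=1,\qquad\leg b\ell=-1.
\end{equation}

\smallskip
\emph{Step 2: prime values.}
Let $S$ be the set of all primes used in Step~1. Our congruence
conditions hold on some class $(a,b)=(a_0+Ma',b_0+Mb')$ with
$(a',b')\in\Z^2$, where $M$ is a high power of the product of the primes
in $S$. On this class,
\[
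L_k=m_kp_k\qquad(k=-1,0,3,48,\infty),
\]
where $m_k$ is a fixed integer with the sign of $L_k$ and with prime
factors in $S$, and $p_k$ is an affine-linear form in $(a',b')$ with
integer coefficients whose values are divisible by no prime of $S$.

The linear parts of the $p_k$ are pairwise independent. Modulo a prime
$\ell\notin S$, the five forms vanish on five lines, which cannot cover
$\F_\ell^2$ because $\ell>5$. We apply Theorem~\ref{thm:GTZ} to a small
disc $\mathcal K$ near the origin inside the cone $b'>0$,
$a'/b'\in\Omega_\infty$. It gives $\gg X^2/(\log X)^5$ pairs with
$|a|,b\leq X$ and $a/b\in\Omega_\infty$ for which all five $p_k$ are
prime. After discarding $O(X)$ pairs, we may assume that these primes are
distinct.

For the remaining pairs, $a$ and $b$ are coprime, so the values $U=a/b$
are distinct. Also $U+1$ is not a square, since it has valuation $1$ at
$p_{-1}$, and Lemma~\ref{lem:local} applies at every prime outside
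$\Sigma$. The prime factors outside $\Sigma$ of the five forms are as
follows.
\[
\begin{array}{ccccc}
\toprule
L_{-1}&L_0&L_3&L_{48}&L_\infty\\
\midrule
R_0\cup\{p_{-1}\}&\{p_0\}&R_1\cup\{r_1,p_3\}&R_2\cup\{r_2,p_{48}\}&\{p_\infty\}\\
\bottomrule
\end{array}
\]
We fix such a value of $U$ and prove that equality holds in
\eqref{eq:known}.

\smallskip
\emph{Step 3: the groups $\cB_i(\Q)$.}
Let $\beta\in\cB_i(\Q)$. By Lemma~\ref{lem:local}(c), it lies in
$\Q(\Sigma\cup R_0\cup\{p_{-1},p_\infty\})$. Multiplying by $U+1$ if
necessary, we may remove $p_{-1}$ and assume that
\[
\beta=d\,b^e,\qquad d\in\Q(\Sigma\cup R_0),\quad e\in\{0,1\}.
\]
By Lemma~\ref{lem:local}(d), $\beta$ is a local square at $r_i$, at
$p_0$, and at each prime of $R_i$. The condition at $r_i$, together with
\eqref{eq:Ri}, gives $e=0$. The condition at $p_0$, together with (D3) at
the places of $\Sigma$, then gives $d\in V_i$. The conditions at $R_i$
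now force $d=1$. Hence $\cB_i(\Q)=\langle U+1\rangle$.

\smallskip
\emph{Step 4: the groups $\cA_i(\Q)$.}
Let $\alpha\in\cA_i(\Q)$. The primes that can occur in $\alpha$ are
restricted by Lemma~\ref{lem:local}(a). For $i=1$, we multiply by powers
of $3-U$ and $-U$ to remove first $p_3$ and then $p_\infty$. For $i=2$,
we remove $p_{48}$ using $U(U-48)$, which has the class of $L_0L_{48}$.
In both cases we reach
\[
\alpha=s\,a^e\,r_i^{e'}\prod_{\ell\in R_i}\ell^{e_\ell},
\qquad s\in\Q(\Sigma),\quad e,e',e_\ell\in\{0,1\}.
\]

Let $d\in V_i$. We claim that $(\alpha,d)_p=1$ at every place
$p\notin R_i$. For $p\in\Sigma$, this is part of the definition of $V_i$.
For $p\in R_0$, the element $\alpha$ is a local square by
Lemma~\ref{lem:local}(b). For $p=p_0$ and $p=r_i$, the element $d$ is a
local square. Every other $p\notin R_i$ is an odd prime at which both are
units. The product formula now gives
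\[
\prod_{\ell\in R_i}\leg d\ell^{e_\ell}=1\qquad\text{for all }d\in V_i,
\]
and so every $e_\ell$ is zero by the choice of $R_i$.

The choice of $r_i$ implies that $r_i\equiv1\pmod 4$ and, by reciprocity,
that $r_i$ is a square modulo each $\ell\in R_0$. By
Lemma~\ref{lem:local}(b), the same is then true of $sa^e$. Taking for
$\ell$ a prime that induces the trivial character of $\Q(\Sigma)$, we get
$e=0$ from \eqref{eq:R0}. The other primes of $R_0$ then give $s=1$.
Thus $\alpha=r_i^{e'}$. Finally, since $m_\infty\in\Q(\Sigma)$,
\[
(r_i,U+1)_{p_\infty}=\leg{r_i}{p_\infty}=\leg{p_\infty}{r_i}
=\leg b{r_i}=-1.
\]
As $U+1\in\cB_i(\Q)$, property (D3) forces $e'=0$. Hence $\alpha=1$.

\smallskip
We have shown that the inclusions \eqref{eq:known} are equalities.
Looking at valuations at $p_0$, $p_3$, $p_{48}$ and $p_{-1}$, we see that
the four groups have orders $4,2,2,2$. By (D1), the rank is $1$.
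\end{proof}

\section{Angles with no genuine pair}\label{sec:none}

We recall the form of the Chabauty--Coleman method that we need; see
\cite{Coleman,MP}. Suppose that $U\in\Q$ and $\rank J_1(\Q)=1$. Let
$p\geq5$ be a prime at which $U$ is integral and $\operatorname{disc}F$
is a unit. Then there is a differential
\begin{equation}\label{eq:omega}
\omega=(\alpha+\beta v)\frac{dv}y,\qquad
\alpha,\beta\in\Z_p\text{ not both divisible by }p,
\end{equation}
whose $p$-adic integral vanishes on every rational divisor of degree $0$.
Its reduction modulo $p$ vanishes exactly at the points above
$v=-\alpha/\beta\in\mathbb P^1(\F_p)$. The residue disc of any other
point of $C_U(\F_p)$ contains at most one rational point.

In the next two subsections we keep the assumption on the rank, and we
locate the zeros of $\omega$ for $U$ in suitable $5$-adic and $7$-adic
open sets.

\subsection{The prime $5$}

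\begin{prop}\label{prop:five}
Let $p=5$ and $U\equiv-44\pmod{5^4}$. Then $\alpha$ and $\beta$ in
\eqref{eq:omega} are both units. In particular, the reduction of $\omega$
does not vanish above $v=0$ or $v=\infty$.
\end{prop}

\begin{proof}
We construct two rational divisors that are $5$-adically close. Put
\[
\gamma=2U-(U+2)v-\frac{U+1}Uv^2,\qquad
\gamma_1=\gamma+\frac{(U+2)(U-1)}{2U^2}v^3,\qquad
\gamma_2=\gamma+v^3.
\]
The cubic $\gamma_1$ is the Taylor polynomial of $y$ at $(0,2U)$.
Expanding, we find
\[
F-\gamma_1^2=\frac{(U+1)\Delta}{4U^4}\,v^4q_1(v),\qquad
F-\gamma_2^2=\frac{2(U+1)}U\,v^3q_2(v),
\]
where $\Delta=(3U-2)(U^2-U+2)$ and
\begin{align*}
q_1(v)&=v^2+\frac{4U(U+2)(U-1)}{\Delta}\,v-\frac{4U^2(U^2-3U+5)}{\Delta},\\
q_2(v)&=v^2+\frac{(U-1)(3U+1)}{2U(U+1)}\,v-\frac{U^2-U+2}{U+1}.
\end{align*}
Hence we have rational effective divisors of degree $2$ on $C_U$ given by
\[
D_1\colon\ q_1(v)=0,\ y=\gamma_1(v),\qquad\qquad
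D_2\colon\ q_2(v)=0,\ y=-\gamma_2(v).
\]
Since $U\equiv1\pmod5$, all denominators are units, and
$q_1\equiv q_2\equiv v^2-1\pmod 5$. Moreover,
$\gamma_1\equiv-\gamma_2\equiv2v$ modulo $(5,v^2-1)$. By Hensel's lemma,
$D_1=P_1+P_{-1}$ and $D_2=P'_1+P'_{-1}$, where $P_\varepsilon$ and
$P'_\varepsilon$ are $\Q_5$-points reducing to
$(\varepsilon,2\varepsilon)$.

We have $q_1-q_2=\lambda v+\mu$ with
\[
\lambda=\frac{(U-1)(-U^4+36U^3-3U^2+4U+4)}{2U(U+1)\Delta},\qquad
\mu=\frac{-U^5+11U^3-42U^2+20U-8}{(U+1)\Delta}.
\]
At $U=-44$, the linear, quartic and quintic polynomials in the numerators
take the values
\[
-5\cdot9,\qquad -5^2\cdot272828,\qquad 5^3\cdot1311176.
\]
So $\operatorname{ord}_5\lambda=\operatorname{ord}_5\mu=3$ whenever
$U\equiv-44\pmod{5^4}$.

Let $v_\varepsilon$ and $v'_\varepsilon$ be the $v$-coordinates of
$P_\varepsilon$ and $P'_\varepsilon$. From
\[
\lambda v'_\varepsilon+\mu=q_1(v'_\varepsilon)
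=(v'_\varepsilon-v_\varepsilon)(v'_\varepsilon-v_{-\varepsilon})
\]
we get
$v'_\varepsilon-v_\varepsilon\equiv(\lambda\varepsilon+\mu)/(2\varepsilon)
\pmod{5^4}$. On the residue disc of $P_\varepsilon$, the function
$(\alpha+\beta v)/y$ is a power series in $v-v_\varepsilon$ with
coefficients in $\Z_5$. Integrating term by term, we obtain
\[
0=\int_{D_2-D_1}\omega
\equiv\sum_{\varepsilon=\pm1}
\frac{\alpha+\beta\varepsilon}{2\varepsilon}\cdot
\frac{\lambda\varepsilon+\mu}{2\varepsilon}
=\frac{\alpha\mu+\beta\lambda}2\pmod{5^4}.
\]
Since $\lambda$ and $\mu$ both have valuation $3$, if one of
$\alpha,\beta$ were divisible by $5$, then so would be the other. This is
excluded by \eqref{eq:omega}.
\end{proof}

\subsection{The prime $7$}
Here we use the fact that $C_{-2}$ has an extra involution.

\begin{prop}\label{prop:seven}
There is an open neighbourhood $\Omega_7$ of $-2$ in $-2+7\Z_7$ such
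that, for $p=7$ and $U\in\Omega_7$, the coefficient $\beta$ in
\eqref{eq:omega} is divisible by $7$. In particular, the reduction of
$\omega$ does not vanish above $v=1$.
\end{prop}

\begin{proof}
For $U\in-2+7\Z_7$, put $D_U=(0,2U)-(0,-2U)$ and
\[
I_j(U)=\int_{D_U}v^j\,\frac{dv}y\qquad(j=0,1).
\]
These integrals are continuous in $U$. Indeed, the curves $C_U$ form a
smooth family with a common smooth reduction modulo $7$, so a fixed
multiple $nD_U$ lies in the formal group of the Jacobian for every $U$.
The formal coordinates of $nD_U$ and the coefficients of the formal
logarithm are continuous in $U$, and the logarithm converges uniformly on
the kernel of reduction.

At $U=-2$ the curve is $y^2=v^6+4v^4+4v^2+16$. The involution
$(v,y)\mapsto(-v,y)$ fixes $D_{-2}$ and negates $dv/y$, so $I_0(-2)=0$.
The quotient by this involution is the elliptic curve
\[
y^2=s^3+4s^2+4s+16,\qquad s=v^2,
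\]
and $v\,dv/y$ is the pullback of $ds/(2y)$. The point $(0,4)$ on this
curve has infinite order by the Nagell--Lutz theorem, because its double
has $s=-\frac{15}4$. Its $7$-adic logarithm is therefore nonzero, and so
$I_1(-2)\neq0$.

By continuity, $|I_0(U)|_7<|I_1(U)|_7$ on a neighbourhood $\Omega_7$ of
$-2$. For rational $U\in\Omega_7$, the relation
$\alpha I_0(U)+\beta I_1(U)=0$ gives $|\beta|_7<1$.
\end{proof}

\subsection{Determination of the rational points}

\begin{thm}\label{thm:none}
Let $I\subset(-1,1)$ be a nonempty open interval. For large $X$, there
are $\gg_I X^2/(\log X)^5$ rational numbers $\rho\in I$ of height at most
$X$ such that
\[
\rank J_1(\Q)=1,\qquad\#C_U(\Q)=6,\qquad N(\rho)=0.
\]
In particular, the rational values of $\rho$ admitting no genuine pair
are dense in $(-1,1)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:rank}, with height bound $X/2$, to
$\Sigma=\{5,7,\infty\}$. We take $\Omega_5=-44+5^4\Z_5$, the set
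$\Omega_7$ of Proposition~\ref{prop:seven}, and for $\Omega_\infty$ the
image of $I$ under $\rho\mapsto U$. Let $U$ be one of the resulting
values. By Lemma~\ref{lem:pairs}(a), it suffices to show that every
affine rational point $P=(v,y)$ of $C_U$ is trivial.

Since $U+1$ is not a square, neither $G_1$ nor $H_1$ has a rational root.
Thus $G_1(v)$ and $H_1(v)$ are nonzero and have the same square class.
This class is the image of $P-\infty_+$ in $\cA_1(\Q)$, so it is one of
\[
1,\qquad -U,\qquad 3-U,\qquad U(U-3).
\]
We have $U\equiv1\pmod5$ and $U\equiv-2\pmod7$. Hence the first two
classes are squares in $\Q_5$, and the last two are nonsquares in $\Q_7$.
The values of $G_1$ and $H_1$ modulo these primes are as follows.
\[
\begin{array}{c|ccccc}
v\bmod5&0&1&2&3&4\\
\hline
G_1(v)&4&2&2&4&3\\
H_1(v)&1&2&1&2&3
\end{array}
\qquad\qquad
\begin{array}{c|ccccccc}
v\bmod7&0&1&2&3&4&5&6\\
\hline
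G_1(v)&2&5&3&3&5&2&1\\
H_1(v)&1&5&2&2&4&3&4
\end{array}
\]

Suppose first that the class is $1$ or $-U$. Then $G_1(v)$ and $H_1(v)$
are both squares in $\Q_5$. By the first table, $P$ reduces modulo $5$ to
a point above $v=0$ or $v=\infty$. Each of these four residue discs
contains one of the trivial points $(0,\pm2U)$, $\infty_\pm$, and by
Proposition~\ref{prop:five} it contains no other rational point.

Suppose next that the class is $3-U$ or $U(U-3)$. Then $G_1(v)$ and
$H_1(v)$ are both nonsquares in $\Q_7$. This forces $v\in\Z_7$, since
otherwise $G_1(v)\in v^2(1+7\Z_7)$. By the second table,
$v\equiv1\pmod7$. Each of the two residue discs above $v=1$ contains one
of the trivial points $(1,\pm(U-3))$, and by
Proposition~\ref{prop:seven} it contains no other rational point.

In both cases $P$ is trivial, which completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{thm:rank} allows any finite set of places. Hence
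Theorem~\ref{thm:none} remains true if $\rho$ is also required to lie in
prescribed nonempty open subsets of $\Q_p$ for finitely many primes
$p\neq5,7$.
\end{rem}

\end{document}
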